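\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{descr}{Description}

\title{One Menu Rule for Almost Everyone:\\ Deterministic Strategyproof Mechanisms\\ for Large Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{notice}, such as a list of prices or admission cutoffs, tells each applicant which options she may choose from. For every rule for setting notices, we construct a deterministic, exactly strategyproof mechanism in which, at every preference profile, all but a vanishing fraction of applicants choose under a single notice that nearly clears the market as the rule prescribes. No continuity, substitutability, or distributional assumption is used. We obtain deterministic strategyproof mechanisms that never exceed capacities and are asymptotically stable for matching with couples, and asymptotically competitive for course allocation. In general, some exceptional applicants are unavoidable, and no anonymous mechanism has the same guarantee.
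\end{abstract}

\section{Introduction}

Many allocation procedures end with a public announcement. A school district posts cutoffs, or a registrar posts course prices, and each applicant receives her favorite option among those left open to her. We call such an announcement a \emph{notice}. With a continuum of applicants, choosing under a notice is strategyproof, because nobody can move the notice \citep{Hammond79}. With finitely many applicants this argument fails. A notice that clears the market must respond to the reports, and equilibria need not vary continuously with them.

\citet*{GHT} use the finite version of Hammond's argument to explain mechanisms. Their \emph{menu descriptions} first compute an applicant's available options from the other reports alone, and then give her the best of these. Strategyproofness is then evident. They also point out what is lost: since each menu is computed separately, it is unclear why the applicants' choices fit together. For Deferred Acceptance (DA) and Top Trading Cycles, the fit comes from the special structure of those mechanisms. This structure is absent when doctors apply as couples, or when students need bundles of courses. The leading mechanisms for these two problems are not strategyproof.

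In this paper, we show that menus that fit together exist in every large market. Earlier general constructions give up one of three things: exact incentives, determinism, or a guarantee at every profile. Table~\ref{tab:compare} lists them. Our construction keeps all three.

\begin{table}[h]
\caption{General approaches to incentives in large markets}
\label{tab:compare}
\centering\small
\begin{tabular}{llll}
\toprule
Approach & Incentives & Lottery & Profiles covered\\
\midrule
Strategyproofness in the large & approximate & optional & incentives in expectation\\
Differential privacy & approximate & needed & all\\
Random sampling & exact & needed & all\\
Leave-one-out equilibrium prices & exact & none & near a regular economy\\
This paper & exact & none & all\\
\bottomrule
\end{tabular}

\smallskip
{\footnotesize\textbf{Note:} References are in Section~\ref{sec:related}.}
\end{table}

In Section~\ref{sec:count}, we solve a counting problem on which everything else rests. Each of $n$ applicants holds a number in $[0,1]$ and must estimate the total \emph{without using her own number}. We want almost all applicants to reach \emph{exactly the same} estimate, on every input. The solution is short. Split the applicants into blocks, add the blocks one at a time, and round the running total down to a multiple of $2$, then of $3$, then of $4$, and so on. Each applicant replaces her own number by $0$ or $1$, according to the remainders left by earlier blocks. We prove that on every input, all applicants outside a single block reach the same estimate.

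In Section~\ref{sec:main}, we prove the main theorem. Take any rule that selects a notice given a forecast of the applicants' preferences. Suppose there are $m$ institutions and each applicant has at most $e^L$ possible rankings, and let
\begin{equation}\label{eq:E}
E=(mL)^{2/7}\,n^{6/7}.
\end{equation}
We give a menu description of a deterministic mechanism with the following property. At every profile, all but $3E$ applicants choose under one notice. The rule selects this notice for some forecast, and that forecast predicts the true demand for every institution to within $15E$. Thus both the share of exceptional applicants and the clearing error per applicant vanish as soon as $n$ is large compared with $(mL)^2$.

In Section~\ref{sec:apps}, we apply the theorem to the two problems above. With any number of couples, and arbitrary preferences and priorities, we obtain a deterministic strategyproof mechanism that never overfills a hospital. Its outcome is exactly stable once $O(E)$ applicants are set aside and each capacity is lowered by $O(E)$. For course allocation, we obtain a deterministic strategyproof mechanism that never overfills a course. Its outcome is an approximate competitive equilibrium from equal incomes, in the spirit of \citet{Budish11}, for all but $O(E)$ students. To our knowledge, no deterministic strategyproof mechanism was known to have either guarantee with an error of $o(n)$, even for fixed $m$.

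In Section~\ref{sec:imposs}, we prove an impossibility result. The error in the main theorem cannot be made $o(\sqrt n)$, and with an anonymous mechanism it cannot be made $o(n)$.

Our positive results are asymptotic. They need capacities that are large polynomials in $m$, and we do not claim that the mechanisms are practical. Section~\ref{sec:related} reviews related work, and Section~\ref{sec:discussion} discusses these limits.

\section{Preliminaries}

\subsection{Mechanisms and Menu Descriptions}

There are $n\ge1$ applicants and $m\ge1$ institutions. Applicant $j$ has a finite set $O_j$ of \emph{options}. Option $o$ uses $a_h(o)\in[0,1]$ units of institution $h$. An applicant's \emph{type} is a strict ranking of her options, taken from a set $T_j$. We fix a number $L\ge1$ with $\ln|T_j|\le L$ for all $j$, and define $E$ by \eqref{eq:E}. Note that $E\ge1$.

A \emph{mechanism} $f$ maps each profile $P=(P_1,\dots,P_n)$ of reported types to an option $f_j(P)\in O_j$ for each $j$. All our mechanisms are deterministic. Capacities enter in Section~\ref{sec:apps}, where we prove that they are respected. A mechanism is \emph{strategyproof} if, for all $P$, $j$, and $t\in T_j$, type $P_j$ weakly prefers $f_j(P)$ to $f_j(t,P_{-j})$. When all applicants have the same options and types, a mechanism is \emph{anonymous} if permuting the reports permutes the assigned options in the same way.

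Following \citet{GHT}, a \emph{menu description} for applicant $i$ has two steps. Step~(1) computes a nonempty set of options from $P_{-i}$. Step~(2) gives $i$ her favorite option in this set according to $P_i$. Specifying such a description for every applicant defines a strategyproof mechanism: a misreport leaves the set unchanged, and can only select a worse member of it.

\subsection{Notices and Pricing Rules}

\begin{definition}[Notice]
A \emph{notice} $c$ specifies a nonempty set $M_j(c)\subseteq O_j$ for every applicant $j$. Her \emph{demand} $d_j(c,t)$ is the favorite member of $M_j(c)$ according to type $t$.
\end{definition}

For example, a vector of cutoffs leaves open the institutions at which the applicant's score is high enough. A vector of prices leaves open the bundles within her budget.

\begin{definition}[Pricing Rule]
A \emph{forecast} $\pi$ consists of a probability distribution $\pi_j$ on $T_j$ for each applicant $j$. The demand that it predicts for institution $h$ under notice $c$ is
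\[
Z_h(c,\pi)=\sum_{j=1}^n\sum_{t\in T_j}\pi_j(t)\,a_h\bigl(d_j(c,t)\bigr).
\]
A \emph{pricing rule} is any function $\Phi$ from forecasts to notices.
\end{definition}

We identify a profile $P$ with the forecast that is certain of $P$, so $Z_h(c,P)$ is the actual demand. In applications, $\Phi(\pi)$ is a notice under which predicted demand nearly matches supply. It may be an arbitrary, discontinuous selection among many such notices.

\begin{definition}[Facing a Notice]
In mechanism $f$, applicant $j$ \emph{faces} notice $c$ at profile $P$ if $f_j(t,P_{-j})=d_j(c,t)$ for every $t\in T_j$.
\end{definition}

An applicant who faces $c$ can rely on it for every report she might make, and not only for the one she did make. This is stronger than receiving her demand at $c$. For instance, DA gives every applicant her demand at its final cutoffs, but those cutoffs need not describe her menu \citep[Appendix~B]{GHT}.

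\section{Counting Without Counting Oneself}\label{sec:count}

Suppose that each applicant $j$ holds a number $x_j\in[0,1]$. We look for an estimate $Y$ of $\sum_jx_j$ that almost every applicant can reproduce without her own number. Rounding once is not enough.

\begin{example}
Let every $x_j$ be $0$ or $1$, and let each applicant round the total of the others down to a multiple of $100$. Suppose that the true total is $n/2$ and is a multiple of $100$. Those holding $0$ obtain $n/2$, and those holding $1$ obtain $n/2-100$. Both estimates are accurate, but the population is split in half. If the two estimates select different equilibria, the two halves will choose under unrelated notices.
\end{example}

Our procedure rounds many times, on grids of increasing width. Fix an integer $B\ge1$, and partition the applicants into blocks $1,\dots,B$, each of size at most $\lceil n/B\rceil$.

\begin{descr}[The count and the blind counts]\label{d:count}\leavevmode
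\begin{enumerate}
\item[(1)] Set $y_0=0$. For $b=1,\dots,B$, add the numbers of block $b$ to $y_{b-1}$, and round the result down to a multiple of $b+1$. Call the rounded value $y_b$, and the discarded remainder $r_b\in[0,b+1)$. The \emph{count} is $Y=y_B$.
\item[(2)] Mark block $b$ \emph{low} if $r_b<1$, and \emph{high} if $r_b\ge b$. Other blocks are unmarked.
\item[(3)] The \emph{stand-in} of applicant $i$ is $0$ if the last marked block before hers is high. It is $1$ if that block is low or does not exist. Her \emph{blind count} $Y^i$ is the result of Step~(1) with her stand-in in place of $x_i$.
\end{enumerate}
\end{descr}

\begin{theorem}\label{thm:count}
For every input $x\in[0,1]^n$, Description~\ref{d:count} satisfies the following.
\begin{enumerate}
\item[(i)] $0\le\sum_jx_j-Y<B(B+3)/2$.
\item[(ii)] For every $i$, the blind count $Y^i$ does not depend on $x_i$.
\item[(iii)] All applicants $i$ with $Y^i\ne Y$ belong to a single block.
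\end{enumerate}
\end{theorem}

The proof tracks how a change in one number travels through the later roundings.

\begin{lemma}\label{lem:travel}
Let $x$ and $x'$ differ only in the number of one applicant $i$, who is in block $b$, and let $x_i<x_i'$. Suppose that the two inputs have different counts. Then:
\begin{itemize}
\item under $x$, block $b$ is high and no later block is low;
\item under $x'$, block $b$ is low and no later block is high.
\end{itemize}
\end{lemma}

\begin{proof}
We use primes for the run on $x'$. If $y_s=y_s'$ for some $s\ge b$, then the runs agree from that point on. Hence $y_s\neq y_s'$ for all $s\ge b$.

Let $\delta=x_i'-x_i\in(0,1]$. The value rounded at block $b$ is $y_b+r_b$ in the first run, and $y_b+r_b+\delta$ in the second. These round differently, so $r_b+\delta\ge b+1$. It follows that
\[
r_b\ge b,\qquad y_b'=y_b+(b+1),\qquad r_b'=r_b+\delta-(b+1)<1.
\]
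Thus block $b$ is high under $x$ and low under $x'$.

Now let $s>b$, and suppose inductively that $y_{s-1}'=y_{s-1}+s$. The values rounded at block $s$ are $y_s+r_s$ and $y_s+r_s+s$. These round differently, so $r_s+s\ge s+1$. It follows that
\[
r_s\ge1,\qquad y_s'=y_s+(s+1),\qquad r_s'=r_s-1<s.
\]
Thus block $s$ is not low under $x$ and not high under $x'$, and the induction continues.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
For (i), we have $\sum_jx_j-Y=\sum_br_b$, and $\sum_{b=1}^B(b+1)=B(B+3)/2$. For (ii), the stand-in of $i$ depends only on the blocks before hers.

For (iii), list the marks under the true input in block order, skipping the unmarked blocks. Divide this list into maximal runs of equal marks. Suppose that $Y^i\ne Y$ for an applicant $i$ in block $b$. We claim that $b$ is the first block of the last run.

If her stand-in is $1$, apply Lemma~\ref{lem:travel} with the true input as $x$. Block $b$ is high and no later block is low. By the choice of stand-in, the previous marked block is low or does not exist. So the last run starts at $b$.

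If her stand-in is $0$, apply Lemma~\ref{lem:travel} with the true input as $x'$. Block $b$ is low and no later block is high. By the choice of stand-in, the previous marked block is high. Again the last run starts at $b$.

The first block of the last run does not depend on $i$, which proves (iii).
\end{proof}

Many blocks may contain applicants who could change the count. The stand-ins ensure that in all but one of them, these applicants nevertheless compute it correctly.

\begin{remark}
Suppose that the applicants fall into $\tau$ possible types. Count each type separately, with $B=\lceil n^{1/3}\rceil$. Then all but $\tau\lceil n^{2/3}\rceil$ applicants reach the same histogram without using their own reports, and each entry is accurate to within $5n^{2/3}$. Any function of this histogram can serve as a notice. This is already a finite version of Hammond's argument. However, $\tau$ is typically at least exponential in $m$, and with strict priorities no two applicants are alike. The next section handles both difficulties.
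\end{remark}

\section{A Menu Description for Every Pricing Rule}\label{sec:main}

We now state the main result.

\begin{theorem}\label{thm:main}
For every pricing rule $\Phi$, there is a deterministic strategyproof mechanism with the following property. For every profile $P$ there is a forecast $\pi$ such that the notice $c=\Phi(\pi)$ satisfies:
\begin{enumerate}
\item[(a)] all but at most $3E$ applicants face $c$ at $P$; and
\item[(b)] $|Z_h(c,P)-Z_h(c,\pi)|\le15E$ for every institution $h$.
\end{enumerate}
Moreover, every applicant faces some notice in the range of $\Phi$.
\end{theorem}

If $E>n$, then using one fixed notice from the range of $\Phi$ suffices. So assume $E\le n$, and set
\[
B=\bigl\lceil\sqrt E\,\bigr\rceil,\qquad \Delta=5E,\qquad \eta=\frac{4\Delta}{n},\qquad R=\Bigl\lfloor\frac{n^2L}{2\Delta^2}\Bigr\rfloor+1.
\]
Since $B<\sqrt E+1$ and $E\ge1$, we have $B(B+3)/2<(E+5\sqrt E+4)/2\le\Delta$. Thus every count is accurate to within $\Delta$.

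The mechanism searches for a forecast that is accurate at its own notice. It proposes a notice, counts the demand, and corrects the forecast if the prediction was wrong. This search is the multiplicative weights method, used much as in \citet{HR10}. What matters for us is that it reads the reports only through a small number of counts.

\begin{descr}[The search for a notice]\label{d:search}
Start with the forecast in which every $\pi_j$ is uniform. Repeat the following at most $R$ times, and output the last notice computed.
\begin{enumerate}
\item[(1)] Let $c=\Phi(\pi)$.
\item[(2)] For each institution $h$, let $Y_h$ be the count of the numbers $x_j=a_h(d_j(c,P_j))$.
\item[(3)] If $|Y_h-Z_h(c,\pi)|\le2\Delta$ for every $h$, stop.
\item[(4)] Otherwise, take the first $h$ that fails this test, and let $\sigma\in\{-1,1\}$ be the sign of $Y_h-Z_h(c,\pi)$. For every $j$ and $t\in T_j$, multiply $\pi_j(t)$ by $\exp\bigl(\sigma\eta\,a_h(d_j(c,t))\bigr)$. Rescale each $\pi_j$ to sum to one.
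\end{enumerate}
\end{descr}

\begin{descr}[A menu description for applicant $i$]\label{d:menu}\leavevmode
\begin{enumerate}
\item[(1)] Run Description~\ref{d:search} with each count $Y_h$ replaced by $i$'s blind count $Y_h^i$. Call the resulting notice $c^i$.
\item[(2)] Give $i$ her favorite option in $M_i(c^i)$.
\end{enumerate}
\end{descr}

The mechanism applies Description~\ref{d:menu} to every applicant. We call the run of Description~\ref{d:search} with the ordinary counts the \emph{public run}.

\begin{lemma}\label{lem:stop}
On every profile $P$, the public run stops in Step~(3). Its final forecast $\pi$ and notice $c$ satisfy (b).
\end{lemma}

\begin{proof}
Consider the potential $\Psi=\sum_j\ln\bigl(1/\pi_j(P_j)\bigr)$. It is always nonnegative, and it starts at a value of at most $nL$.

Consider an execution of Step~(4). The count $Y_h$ is within $\Delta$ of $Z_h(c,P)$, so
\[
\sigma\bigl(Z_h(c,P)-Z_h(c,\pi)\bigr)>\Delta.
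\]
Let $X_j=a_h(d_j(c,t))$, where $t$ is drawn from $\pi_j$. Hoeffding's lemma \citep{Hoeffding63} states that $\ln\mathbb E[e^{\lambda X}]\le\lambda\,\mathbb E[X]+\lambda^2/8$ for every real $\lambda$ and every random variable $X$ with values in $[0,1]$. Hence the change in $\Psi$ is
\begin{align*}
-\sigma\eta\,Z_h(c,P)+\sum_j\ln\mathbb E\bigl[e^{\sigma\eta X_j}\bigr]
&\le-\sigma\eta\bigl(Z_h(c,P)-Z_h(c,\pi)\bigr)+\frac{n\eta^2}{8}\\
&<-\eta\Delta+\frac{n\eta^2}{8}=-\frac{2\Delta^2}{n}.
\end{align*}
Step~(4) is therefore executed at most $n^2L/(2\Delta^2)<R$ times, so the run stops in Step~(3). At that point, for every $h$,
\[
|Z_h(c,P)-Z_h(c,\pi)|\le|Z_h(c,P)-Y_h|+|Y_h-Z_h(c,\pi)|\le3\Delta=15E.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Applicant $i$'s run reads the reports only through her blind counts. By Theorem~\ref{thm:count}(ii) and induction on the rounds, no part of this run depends on $P_i$. So Description~\ref{d:menu} is a menu description, the mechanism is strategyproof, and $i$ faces the notice $c^i$, which is in the range of $\Phi$.

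Fix $P$, and let $\pi$ and $c$ be the final forecast and notice of the public run. Lemma~\ref{lem:stop} gives (b). Call $i$ \emph{exceptional} if, for at least one count taken in the public run, her blind count on the same input is different. If $i$ is not exceptional, then by induction her run agrees with the public run in every round, and so $c^i=c$.

The public run takes at most $mR$ counts. By Theorem~\ref{thm:count}(iii), each makes at most $\lceil n/B\rceil$ applicants exceptional. Since $1\le E\le n$ and $L\ge1$, we have
\[
R\le\frac{n^2L}{50E^2}+1\le1.02\,\frac{n^2L}{E^2}
\qquad\text{and}\qquad
\Bigl\lceil\frac nB\Bigr\rceil\le\frac{2n}{\sqrt E}.
\]
The number of exceptional applicants is thus at most $2.04\,mLn^3/E^{5/2}$. By \eqref{eq:E}, $mLn^3=E^{7/2}$, so this bound equals $2.04E$. This proves (a).
\end{proof}

The notices of exceptional applicants may be far from $c$, and the proof makes no attempt to keep them close. This is why $\Phi$ need not be continuous. These applicants are few enough that a small reserve of seats accommodates whatever they choose.

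\section{Couples and Course Allocation}\label{sec:apps}

Each application of Theorem~\ref{thm:main} needs a pricing rule that nearly clears the market for every forecast. Such rules exist by standard fixed-point arguments, which we give in Appendix~\ref{app:exist}.

\subsection{Matching with Couples}

The institutions are hospitals, with integer capacities $q_h$ and known strict priorities over doctors. An applicant is a single doctor or a couple. An option assigns each of the applicant's doctors to a hospital or leaves her unmatched. All strict rankings of options are allowed. There are at most $(m+1)^2$ options, so we take $L=2(m+1)^2\ln(m+1)$. Then
\[
E=O\bigl((mn)^{6/7}\ln^{2/7}(m+1)\bigr).
\]
We let $a_h(o)$ be half the number of seats that $o$ takes at $h$.

Say that a hospital is \emph{open to} a doctor if it has a vacancy, already employs her, or employs someone of lower priority. An applicant \emph{blocks} a matching if she prefers an option in which every hospital used is open to the doctor sent there. A matching that respects capacities is \emph{stable} if no applicant blocks it. This is at least as demanding as the usual definition, which asks more of a couple that blocks with two seats at one hospital. Even under the usual definition, stable matchings may fail to exist \citep{Roth84}.

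Let each hospital give the $u$ doctors the scores $1,\dots,u$, with higher scores for higher priority. A cutoff vector $c\in\{0,\dots,u\}^m$ is a notice: an option is available if each doctor it places at a hospital $h$ has a score above $c_h$ there.

\begin{lemma}\label{lem:couples}
For all targets $s_h\ge0$ and every forecast $\pi$, there are cutoffs $c$ such that $2Z_h(c,\pi)\le s_h+2E$ for every $h$, and $2Z_h(c,\pi)\ge s_h-2E$ whenever $c_h>0$.
\end{lemma}

\begin{theorem}\label{thm:couples}
Suppose that $q_h\ge38E$ for every $h$. There is a deterministic mechanism, strategyproof for singles and for couples, such that at every profile:
\begin{enumerate}
\item[(i)] no hospital exceeds its capacity, and no applicant receives an option that she ranks below being unmatched; and
\item[(ii)] after at most $3E$ applicants are removed, the matching of the others is stable for some capacities $q_h'\in[q_h-76E,\ q_h]$.
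\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Phi$ select cutoffs as in Lemma~\ref{lem:couples}, with $s_h=q_h-38E$, and apply Theorem~\ref{thm:main}. Fix a profile $P$, and let $\pi$ and $c$ be as in that theorem. Call an applicant \emph{regular} if she faces $c$.

Every applicant faces some cutoff vector, under which being unmatched is available. Each of the at most $3E$ applicants who are not regular takes at most two seats. So the number of seats used at $h$ is at most
\[
2Z_h(c,P)+6E\le2Z_h(c,\pi)+36E\le s_h+38E=q_h.
\]
This proves (i).

Remove the applicants who are not regular. If $c_h=0$, let $q_h'=q_h$. If $c_h>0$, let $q_h'$ be the number of seats that regular applicants hold at $h$. This number is at most $q_h$, and it is at least
\[
2Z_h(c,P)-6E\ge2Z_h(c,\pi)-36E\ge s_h-38E=q_h-76E.
\]
In the reduced market, only hospitals with cutoff $0$ have vacancies, and every employed doctor scores above her hospital's cutoff. Hence a hospital is open only to doctors who score above its cutoff. Any option with which an applicant could block is therefore available to her under $c$. She already has her favorite such option, which proves (ii).
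\end{proof}

For fixed $m$ and capacities proportional to $n$, the share of applicants and seats involved in (ii) is $O(n^{-1/7})$, uniformly over all preferences and priorities. The assumption on capacities is only for convenience: a hospital with $q_h<38E$ can be closed in advance and given $q_h'=0$.

\subsection{Course Allocation}

The institutions are now courses, with capacities $q_h$. A student's options are the \emph{schedules} of at most $k$ distinct courses, including the empty schedule. All strict rankings are allowed, so courses may be complements or substitutes. Let $S\le(m+1)^k$ be the number of schedules, and take $L=S(1+\ln S)$. We let $a_h(o)$ be $1$ if $o$ contains $h$, and $0$ otherwise.

Fix any $\beta\in(0,1/k]$, and give student $j$ the budget $b_j=1+\beta(j-1)/n$ of artificial currency. A price vector $p\in[0,2]^m$ is a notice: a schedule is available to $j$ if its total price is at most $b_j$.

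\begin{lemma}\label{lem:courses}
For all targets $s_h\ge0$ and every forecast $\pi$, there are prices $p$ such that $Z_h(p,\pi)\le s_h+E$ for every $h$, and $Z_h(p,\pi)\ge s_h-E$ whenever $p_h>0$.
\end{lemma}

\begin{theorem}\label{thm:courses}
Suppose that $q_h\ge19E$ for every $h$. There is a deterministic strategyproof mechanism that never overfills a course and has the following property. At every profile, there are prices $p$ and a set $N$ of at least $n-3E$ students such that:
\begin{enumerate}
\item[(i)] every student in $N$ receives her favorite schedule among those she can afford at $p$;
\item[(ii)] in every course with a positive price, the students in $N$ hold at least $q_h-38E$ seats;
\item[(iii)] no reallocation of the seats held by $N$ among its members is a Pareto improvement; and
\item[(iv)] if one student in $N$ envies another, the envy disappears when some one course is dropped from the envied schedule.
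\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Phi$ select prices as in Lemma~\ref{lem:courses}, with $s_h=q_h-19E$, and apply Theorem~\ref{thm:main}. Let $p$ be the resulting notice, and let $N$ be the set of students who face it. This gives (i). Enrollment in course $h$ is at most $s_h+E+15E+3E=q_h$. If $p_h>0$, then enrollment from $N$ is at least $s_h-E-15E-3E=q_h-38E$, which gives (ii).

The remaining parts follow from (i) as in \citet{Budish11}. In a Pareto improvement, every student whose schedule changes moves to one that she cannot afford, and hence to one that costs more than her old schedule. The total price of the allocated seats would rise, which is impossible. This gives (iii).

For (iv), suppose that $j$ envies the schedule $o$ of another student in $N$. Then $j$ cannot afford $o$, so $o$ has $\ell\ge1$ courses. Suppose that $j$ also prefers to her own schedule each of the $\ell$ schedules obtained by dropping one course from $o$. Each of these then costs more than $b_j\ge1$. Summing, $(\ell-1)\,p(o)>\ell$, where $p(o)$ is the price of $o$. So $\ell\ge2$ and $p(o)>1+1/(\ell-1)>1+\beta$. No student can afford such a schedule, a contradiction.
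\end{proof}

\section{An Impossibility Result for Common Notices}\label{sec:imposs}

Our mechanism makes exceptions, and it uses the applicants' names to form blocks. We now show that any mechanism with the guarantee of Theorem~\ref{thm:main} must have both features.

Consider a market with one institution. The options are the pairs $(y,a)$ with $y\in\{0,\dots,n\}$ and $a\in\{0,1\}$, and option $(y,a)$ uses $a$ units. There are two types, $0$ and $1$. Type $a$ ranks the options with second coordinate $a$ above all others. Notice $y$ offers every applicant the set $\{(y,0),(y,1)\}$. Under every notice, demand equals the number of applicants of type $1$. The pricing rule $\Phi$ announces the predicted demand, rounded down. Here $m=L=1$.

\begin{theorem}\label{thm:imposs}
Let $G\ge0$ be an integer with $2G+3\le n/3$. Suppose that a deterministic mechanism for this market satisfies (a) of Theorem~\ref{thm:main} with $D$ in place of $3E$, and (b) with $G$ in place of $15E$. Then
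\[
D\ge\frac{n}{6(2G+3)}.
\]
If the mechanism is anonymous, then $D\ge n/6$.
\end{theorem}

\begin{proof}
For each profile $P$, choose a notice $Y(P)$ that satisfies (a) and (b). It is within $G+1$ of the number of applicants of type $1$. An applicant faces at most one notice, and which one she faces does not depend on her own report. So if $P$ and $P'$ differ only in the report of $i$, and $Y(P)\ne Y(P')$, then $i$ fails to face $Y(P)$ at $P$, or fails to face $Y(P')$ at $P'$.

Start with all applicants of type $0$, and switch them to type $1$ in uniformly random order. Let $P^t$ be the profile after $t$ switches. Given $P^{t-1}$, the $t$th applicant to switch is uniform among $n-t+1$ applicants. Given $P^t$, she is uniform among $t$ applicants. Therefore
\begin{equation}\label{eq:switch}
\Pr\bigl[Y(P^{t-1})\ne Y(P^t)\bigr]\le\frac{D}{n-t+1}+\frac Dt.
\end{equation}
Let $w=2G+3$ and $t_0=\lfloor(n-w)/2\rfloor$. For $t_0<t\le t_0+w$, both denominators in \eqref{eq:switch} are at least $n/3$, so the probability is at most $6D/n$. On the other hand,
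\[
Y(P^{t_0})\le t_0+G+1<t_0+w-G-1\le Y(P^{t_0+w}),
\]
so $Y$ always changes in one of these $w$ steps. Hence $1\le6wD/n$.

If the mechanism is anonymous, a notice that satisfies (a) and (b) at one profile does so at all its permutations. We may then choose $Y(P)$ to depend only on the number of applicants of type $1$. At one of the $w$ steps, the probability in \eqref{eq:switch} now equals $1$, and so $1\le6D/n$.
\end{proof}

Thus the best error in Theorem~\ref{thm:main}, for fixed $m$ and $L$, lies between the orders $n^{1/2}$ and $n^{6/7}$. Theorem~\ref{thm:imposs} concerns the general guarantee. It does not rule out better mechanisms for a particular application.

\section{Related work}\label{sec:related}

Our starting points are the characterization of strategyproofness by menus \citep{Hammond79}, and its use by \citet{GHT} to describe existing mechanisms. We use menu descriptions to define new ones. Our results leave their impossibility theorem for DA untouched, since we neither compute DA nor read the preferences only once. \citet{SY26} also design matching mechanisms through menus, which they learn by gradient-based optimization.

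The closest deterministic constructions are those of \citet{CH98} and \citet{Kovalenkov02} for exchange economies. There, each trader faces prices computed without her report. The analysis needs prices that respond little to one trader, which holds near a regular limit economy but not at every profile. Theorem~\ref{thm:main} needs no such condition, although it is stated for finite sets of options.

With a lottery, one can compute prices from a random sample and offer them to the other participants. This idea is standard in auctions \citep{Segal03,GHKSW06}, and \citet{Hashimoto18} develops a general randomized mechanism that approximates infinite-market mechanisms with exact incentives. Sampling gives better rates than ours. It cannot be derandomized by fixing the sample, because every fixed sample is unrepresentative at some profile. Other work relaxes incentives, through strategyproofness in the large \citep{AB19} or through differential privacy. In particular, \citet{KMRW15} compute private admission cutoffs, and obtain approximate truthfulness for students under worst-case preferences.

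Theorem~\ref{thm:count} is a deterministic counterpart of the \emph{consensus estimates} of \citet{GH03}; see also \citet{HH13}. The goal of making leave-one-out estimates coincide is theirs, and they achieve it with high probability by rounding to a randomly shifted grid. The idea that an asymmetric guessing strategy can replace a lottery is due to \citet{AFGHIS11}, who derandomize auctions for digital goods; see also \citet{BNW15}. Those derandomizations aim to reproduce the frequencies with which a randomized auction makes its offers. That would not suffice here: spreading the applicants over several equilibria generally destroys stability. We need almost all of them to agree, and we have not found Description~\ref{d:count} or its guarantee in earlier work. The search in Description~\ref{d:search} and its potential argument are adapted from \citet{HR10}.

For couples, \citet{KPR13} and \citet{ABH14} study stability and approximate incentives in random markets with relatively few couples. \citet{CKK19} treat complementarities in large economies. \citet{NV18} show that changing each capacity by at most two restores the existence of a stable matching. Their adjustment is far smaller than ours, but it comes with no guarantee of strategyproofness. Our use of cutoffs as prices follows \citet{AL16}.

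For course allocation, exact efficiency and strategyproofness, together with conditions such as nonbossiness, force a dictatorship \citep{Papai01,Hatfield09}. \citet{Budish11} responds by relaxing strategyproofness, and obtains a much smaller clearing error than ours. Theorem~\ref{thm:courses} shows that, in a large market, one can instead keep strategyproofness exact and relax efficiency and fairness by a vanishing amount.

\section{Discussion}\label{sec:discussion}

A menu description makes strategyproofness evident and leaves feasibility to be proved. We have shown that in large markets the menus can always be chosen so that this proof goes through. For almost all applicants, the menus can moreover be read off one public list of prices or cutoffs.

The construction has real costs. With equal capacities of order $n/m$, Theorem~\ref{thm:couples} is informative only when $n$ is large compared with $m^{13}\ln^2m$. The mechanism maintains distributions over all rankings and solves fixed-point problems, so we make no claim of running time polynomial in $m$. An exceptional applicant has a strategyproof menu, but no guarantee of fair treatment. Finally, the reserve of seats uses the fact that the designer owns the supply.

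These costs suggest three questions. What is the right exponent between $1/2$ and $6/7$? Can a deterministic mechanism work with capacities that are only polylogarithmic in the size of the market? And in an exchange economy, where any reserve must come from the traders, can one keep both exact feasibility and exact individual rationality?

\appendix

\section{Existence of the Pricing Rules}\label{app:exist}

Both lemmas follow by smoothing demand, clearing the smoothed market, and observing that the smoothing affects few applicants.

\begin{lemma}\label{lem:brouwer}
Let $u>0$, and let $F:[0,u]^m\to\mathbb R_{\ge0}^m$ be continuous, with $F_h(v)=0$ whenever $v_h=u$. For all targets $s_h\ge0$, there is a point $v$ such that $F_h(v)\le s_h$ for every $h$, with equality whenever $v_h>0$.
\end{lemma}

\begin{proof}
Consider the map that replaces each $v_h$ by the point of $[0,u]$ nearest to $v_h+F_h(v)-s_h$. It is a continuous map from a cube to itself, so by Brouwer's theorem it has a fixed point $v$. If $v_h<u$, then being a fixed point gives $F_h(v)\le s_h$. If $v_h=u$, then $F_h(v)=0\le s_h$. If $v_h>0$, then being a fixed point gives $F_h(v)\ge s_h$.
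\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:couples}]
For $v\in[0,u]^m$, round each coordinate independently to $\lfloor v_h\rfloor$ or $\lceil v_h\rceil$, so that its mean is $v_h$. Let $F_h(v)$ be the expectation of $2Z_h(\cdot,\pi)$ at the rounded cutoffs. The function $F$ is the multilinear interpolation of its values on the integer grid, so it is continuous. No doctor scores above $u$, so $F_h(v)=0$ when $v_h=u$. Take $v$ from Lemma~\ref{lem:brouwer}, and let $c_h=\lfloor v_h\rfloor$.

Scores at each hospital are distinct. Hence, for each hospital, there is at most one doctor whose eligibility depends on how its cutoff is rounded. All but at most $\min(m,n)$ applicants therefore have the same available options under every rounding as under $c$. It follows that
\[
|2Z_h(c,\pi)-F_h(v)|\le2\min(m,n)\le2m^{2/7}n^{5/7}\le2E.
\]
Since $c_h>0$ implies $v_h>0$, both claims follow.
\end{proof}

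\begin{proof}[Proof of Lemma~\ref{lem:courses}]
Let $F_h(p)$ be the expected demand for $h$ when student $j$'s type is drawn from $\pi_j$ and, independently, her budget is uniform on $I_j=[b_j,\,b_j+\beta/n)$. At any $p$, the probability that a budget equals the price of some schedule is zero, so $F$ is continuous. All budgets are below $1+\beta\le2$, so $F_h(p)=0$ when $p_h=2$. Take $p$ from Lemma~\ref{lem:brouwer}, with $u=2$.

Student $j$ can afford the same schedules with every budget in $I_j$, unless the price of some schedule lies in $I_j$. The intervals $I_j$ are disjoint and there are $S$ schedules, so this happens for at most $\min(S,n)$ students. Since $L\ge S$, we conclude that
\[
|Z_h(p,\pi)-F_h(p)|\le\min(S,n)\le S^{2/7}n^{5/7}\le E.\qedhere
\]
\end{proof}

\end{document}
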